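# A direct proof of the Edgeworth expansion for the empirical moment of an ergodic diffusion

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Kutoyants and Yoshida on the Edgeworth expansion, to any order, of the empirical moment of a stationary diffusion. Two differential inequalities for the Feynman–Kac equation control the characteristic function at all frequencies, and Cauchy's estimate then produces the expansion. Neither the Malliavin calculus nor any earlier expansion theorem is used. The function whose mean is estimated need not be smooth.

## 1. Introduction

Let $\{X_t,t\ge0\}$ solve the equation

$$\mathrm dX_t=S(X_t)\,\mathrm dt+\sigma(X_t)\,\mathrm dW_t, \tag{1}$$

where $S$ and $\sigma>0$ are continuous on $\mathbf R$. We impose the usual conditions of ergodicity: for some constant $G$,

$$f(x)=\frac1{G\sigma(x)^2}\exp\left\{2\int_0^x\frac{S(y)}{\sigma(y)^2}\,\mathrm dy\right\}$$

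is a probability density, and $\int_0^x(\sigma^2f)^{-1}\mathrm dy\to\pm\infty$ as $x\to\pm\infty$. The process then does not explode, and we start it from its invariant law $\mu(\mathrm dx)=f(x)\,\mathrm dx$. Write $\mu(v)=\int v\,\mathrm d\mu$. The moment $\vartheta=\mu(F)$ is estimated by $\vartheta_T^*=T^{-1}\int_0^TF(X_t)\,\mathrm dt$, with normalized error

$$Y_T=\sqrt T(\vartheta_T^*-\vartheta)=\frac1{\sqrt T}\int_0^Tq(X_t)\,\mathrm dt,\qquad q=F-\vartheta.$$

After treating first-order efficiency, Kutoyants and Yoshida ([12], Theorem 4) proved that the law of $Y_T$ has an Edgeworth expansion of every order. That theorem is our subject. Its original proof checks a bracket condition, invokes the non-degeneracy of a Malliavin covariance, and applies the expansion theorem of Kusuoka and Yoshida [11], which builds on Götze and Hipp [9].

Two other methods are available. The *regenerative approach* of Fukasawa [7, 8] allows slower mixing, but it relies on multivariate expansions for independent cycles and on regularity of the law of a cycle. The *spectral approach* of Nagaev [14] is the closest to ours. It perturbs the leading eigenvalue of a twisted operator (see Lezaud [13] for Berry–Esseen bounds, Ferré, Hervé and Ledoux [6] for the first correction term, and Fernando and Pène [5] for higher orders in discrete time). There, unbounded functions are treated by the Keller–Liverani theorem, and expansions require a separate hypothesis at frequencies away from zero. We work with the Feynman–Kac equation itself and need no eigenvalue perturbation. The bound away from zero follows from the mere fact that $F$ is not constant.

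Section 2 derives a spectral gap from the mixing condition and computes two cumulants. Section 3 contains the two differential inequalities. The first uses an invariant cone, an idea applied to complex transfer operators by Rugh [16] and to Berry–Esseen bounds by Dubois [4]. The second adapts the modified energy of Hérau [10] and of Dolbeault, Mouhot and Schmeiser [3]; related bounds describe Taylor dispersion (see Coti Zelati and Gallay [2]). Section 4 states and proves the expansion. The truncation and smoothing used there are classical (see Bhattacharya and Ranga Rao [1]), as is the use of a holomorphic cumulant generating function (see Saulis and Statulevičius [17]).

## 2. Spectral gap and cumulants

Put $P_tv(x)=\mathbf E_x[v(X_t)]$. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$ or $L^p(\mathbf P)$, and $\|\cdot\|=\|\cdot\|_2$. Two conditions are in force throughout.

*Condition B1.* For some $a>0$, all $t\ge0$ and all bounded measurable $v$,

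$$\|P_tv-\mu(v)\|_1\le a^{-1}e^{-at}\|v\|_\infty.$$

*Condition B2.* The function $F$ belongs to $L^p(\mu)$ for every $p<\infty$ and is not $\mu$-a.e. constant.

Both follow from the hypotheses of [12]. Condition B1 is the mixing condition A1 of that paper, applied to $v(X_t)$. Condition B2 holds because there $F$ is smooth, non-constant and of polynomial growth, and $\mu$ has all moments.

### 2.1. The generator

Let $\mathcal H$ consist of the locally absolutely continuous $v\in L^2(\mu)$ with $\sigma v'\in L^2(\mu)$. The closed form $\frac12\|\sigma v'\|^2$ on $\mathcal H$ defines a self-adjoint operator $L\le0$ with domain $D(L)\subset\mathcal H$, such that $L1=0$ and

$$-\mu(wLv)=\tfrac12\mu(\sigma^2v'w'),\qquad v\in D(L),\ w\in\mathcal H. \tag{2}$$

We recall why $P_t=e^{tL}$. Let $\lambda>0$ and let $\zeta$ be real, bounded and continuous. Then $v=(\lambda-L)^{-1}\zeta$ is the unique minimizer of $\frac12\|\sigma v'\|^2+\lambda\|v-\zeta/\lambda\|^2$. Truncation at $\pm\|\zeta\|_\infty/\lambda$ does not increase this quantity, so $v$ is bounded. By (2), $(\sigma^2fv')'=2f(\lambda v-\zeta)$. Hence $v\in C^2$ and $\frac12\sigma^2v''+Sv'=\lambda v-\zeta$. Itô's formula gives $v=\int_0^\infty e^{-\lambda t}P_t\zeta\,\mathrm dt$, so the two semigroups have the same resolvent.

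The passage from mixing to a spectral gap is standard for reversible processes (cf. Roberts and Rosenthal [15]). If $v$ is real, bounded and centered, Condition B1 gives $\mu(vP_tv)\le a^{-1}e^{-at}\|v\|_\infty^2$. The spectral measure of $v$ for $-L$ therefore has no mass in $[0,a)$. Such functions span a dense subspace of the centered functions, and so

$$-\mu(\bar vLv)\ge a\|v-\mu(v)\|^2,\qquad v\in D(L). \tag{3}$$

In particular, $\|P_tq\|\le e^{-at}\|q\|$. For $p\ge2$, the Cauchy–Schwarz inequality yields

$$\|P_tq\|_p^p\le\|P_tq\|\,\|q\|_{2p-2}^{p-1}\le C_pe^{-at}. \tag{4}$$

Thus $g=\int_0^\infty P_tq\,\mathrm dt$ lies in every $L^p(\mu)$, $p<\infty$, and satisfies $\mu(g)=0$ and $Lg=-q$.

### 2.2. The second and third cumulants

For real $v\in L^2(\mu)$ we use the notation of [12],

$$[v](x)=-\frac2{\sigma(x)f(x)}\int_{-\infty}^x(v(y)-\mu(v))f(y)\,\mathrm dy.$$

By (3), the equation $-Lg_v=v-\mu(v)$ has a solution $g_v$. Apply (2) to $g_v$ and $w(x)=\int_x^\infty\zeta(y)\,\mathrm dy$, where $\zeta$ is continuous with compact support. Fubini's theorem shows that $\sigma g_v'=[v]$ a.e. Hence $\sigma g'=[q]$, and (2) becomes

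$$\mu([v]\sigma w')=2\mu\big((v-\mu(v))w\big),\qquad w\in\mathcal H. \tag{5}$$

The choice $(v,w)=(q,g)$ gives

$$\Sigma:=\mu([q]^2)=2\mu(qg)\ge2a\|g\|^2>0.$$

This is the inverse Fisher information $\mathrm I_*^{-1}$ of [12]. If $[q]\in L^4(\mu)$, then $g^2\in\mathcal H$, and the choices $([q]^2,g)$ and $(q,g^2)$ in (5) give

$$\mu\big([[q]^2][q]\big)=2\mu([q]^2g)=2\mu(qg^2). \tag{6}$$

Let $\kappa_T^{(r)}$ be the $r$th cumulant of the centered variable $Y_T$. By the Markov property and the symmetry of $P_t$,

$$\begin{aligned}
\kappa_T^{(2)}&=\frac2T\int_0^\infty(T-s)_+\,\mu(qP_sq)\,\mathrm ds=\Sigma+O(T^{-1}),\\
\kappa_T^{(3)}&=\frac6{T^{3/2}}\int_0^\infty\!\!\int_0^\infty(T-s-t)_+\,\mu(q\cdot P_sq\cdot P_tq)\,\mathrm ds\,\mathrm dt=\frac{6\mu(qg^2)}{\sqrt T}+O(T^{-3/2}).
\end{aligned} \tag{7}$$

The error terms come from (4) and the bound $|(T-s)_+-T|\le s$.

## 3. The characteristic function

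Let $b$ be a real bounded measurable function with $\mu(b)=0$, and let $z\in\mathbf C$. Put

$$v(t,x)=\mathbf E_x\exp\left\{z\int_0^tb(X_s)\,\mathrm ds\right\},\qquad m(t)=\mu(v(t)),\qquad w(t)=v(t)-m(t).$$

The Markov property gives $v(t)=1+z\int_0^tP_{t-s}(bv(s))\,\mathrm ds$. This is Duhamel's equation for the bounded perturbation $L+zb$ of $L$, so $v(t)=e^{t(L+zb)}1$. Since $1\in D(L)$, the map $t\mapsto v(t)\in L^2(\mu)$ is $C^1$, takes values in $D(L)$ and solves $\dot v=Lv+zbv$. Separating the mean, we obtain

$$\dot m=z\mu(bw),\qquad \dot w=Lw+z\big(mb+bw-\mu(bw)\big),\qquad m(0)=1,\quad w(0)=0. \tag{8}$$

Both estimates below are read off from this system.

### 3.1. Small complex arguments

**Theorem 1.** *For every $T>0$ there is a holomorphic function $\Lambda$ on the disc $|z|\,\|b\|_\infty<a/4$ such that*

$$\mathbf E\exp\left\{z\int_0^Tb(X_t)\,\mathrm dt\right\}=e^{\Lambda(z)},\qquad|\Lambda(z)|\le\frac2a\,T|z|^2\|b\|^2.$$

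**Proof.** We may suppose that $\beta=|z|\,\|b\|>0$. Then $\beta\le a/4$ and $\rho=2\beta/a\le1/2$. We claim that $\|w\|<\rho|m|$ at all times.

This holds at $t=0$. Suppose that equality first occurs at $t_0$. On $[0,t_0]$ we have $|\dot m|\le\beta\rho|m|\le a|m|/8$, so $m(t_0)\ne0$. At $t_0$, (3) and (8) give

$$\frac12\frac{\mathrm d}{\mathrm dt}\|w\|^2\le-a\|w\|^2+\beta|m|\,\|w\|+\frac a4\|w\|^2=-\frac a4\|w\|^2,$$

whereas

$$\frac12\frac{\mathrm d}{\mathrm dt}\rho^2|m|^2\ge-\frac a8\rho^2|m|^2=-\frac a8\|w\|^2.$$

Thus $\|w\|^2-\rho^2|m|^2$ reaches zero from below with a negative derivative, which is impossible.

It follows that $m$ never vanishes and $|\dot m/m|\le\beta\rho=2\beta^2/a$. The functions $m$ and $\dot m$ are continuous in $(t,z)$ and entire in $z$, so we may take $\Lambda=\int_0^T(\dot m/m)\,\mathrm dt$. $\square$

### 3.2. Arbitrary real frequencies

**Theorem 2.** *Suppose that $\|b\|_4\le2\|q\|_4$ and $\mu(bg)\ge\Sigma/4$. Then, with a constant $c_1>0$ that does not depend on $b$,*

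$$\left|\mathbf E\exp\left\{iu\int_0^Tb(X_t)\,\mathrm dt\right\}\right|\le2\exp\{-c_1T\min(u^2,1)\},\qquad u\in\mathbf R,\ T>0.$$

**Proof.** Take $z=iu\ne0$. By (3), the energy $\|v\|^2=|m|^2+\|w\|^2$ satisfies

$$\frac{\mathrm d}{\mathrm dt}\|v\|^2=2\mu(\bar vLv)\le-2a\|w\|^2. \tag{9}$$

To obtain dissipation of $m$ as well, we introduce the cross term $J=\operatorname{Im}(\bar m\,\mu(gw))$. From (8), $Lg=-q$ and $\mu(g)=0$, we get

$$\frac{\mathrm d}{\mathrm dt}\mu(gw)=-\mu(qw)+iu\,m\,\mu(bg)+iu\,\mu(bgw).$$

The norms $\|b\|$ and $\|bg\|\le\|b\|_4\|g\|_4$ are bounded independently of $b$, and $|\dot m|\le|u|\,\|b\|\,\|w\|$. Therefore

$$\big|\dot J-u\mu(bg)|m|^2\big|\le C(1+|u|)|m|\,\|w\|+C|u|\,\|w\|^2.$$

Put $r=\min(|u|,1)$ and $\theta=r^2/u$, so that $|\theta|\le r\le1$ and $\theta u=r^2$. Then

$$\theta\dot J\ge\frac\Sigma4r^2|m|^2-2Cr|m|\,\|w\|-C\|w\|^2\ge\frac\Sigma8r^2|m|^2-C'\|w\|^2. \tag{10}$$

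Fix $\alpha>0$ with $\alpha C'\le a$ and $\alpha\|g\|\le1$, and let $H=\|v\|^2-\alpha\theta J$. Since $|J|\le\frac12\|g\|\,\|v\|^2$, we have $\frac12\|v\|^2\le H\le\frac32\|v\|^2$. By (9) and (10),

$$\dot H\le-a\|w\|^2-\frac{\alpha\Sigma}8r^2|m|^2\le-2c_1r^2H,\qquad c_1=\frac13\min\left(a,\frac{\alpha\Sigma}8\right).$$

As $H(0)=1$, we conclude that $|m(T)|^2\le2H(T)\le2e^{-2c_1r^2T}$. $\square$

## 4. Edgeworth expansion

Fix $k\in\mathbf N$ and any $\Sigma_\star>\Sigma$; the latter is $\mathrm I_\star^{-1}$ in [12]. Let $\phi(x;s)$ be the centered normal density with variance $s$, and put $h_3(x;s)=-\phi(x;s)^{-1}\partial_x^3\phi(x;s)$.

Given a real sequence $\kappa=(\kappa^{(r)})_{r\ge2}$ with $\kappa^{(2)}>0$, define $d_j(u;\kappa)$ by the identity of formal power series in $z$

$$\exp\left\{-u^2\sum_{r\ge2}\frac{\kappa^{(r)}}{r!}z^{r-2}\right\}=\sum_{j\ge0}d_j(u;\kappa)z^j. \tag{11}$$

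The Edgeworth density $\psi_k(\cdot\,;\kappa)$ is determined by its Fourier transform

$$\hat\psi_k(u;\kappa)=\int e^{iux}\psi_k(x;\kappa)\,\mathrm dx=\sum_{j=0}^kd_j(u;\kappa)(iu)^j.$$

Put $p_{T,k}=\psi_k(\cdot\,;\kappa_T)$ and $\Psi_{T,k}[h]=\int hp_{T,k}\,\mathrm dx$. The substitution $z=i\varepsilon u$ in (11) shows that $\Psi_{T,k}$ is the signed measure of [12].

The function $\psi_k(x;\kappa)$ is $\phi(x;\kappa^{(2)})$ times a polynomial in $x,1/\kappa^{(2)},\kappa^{(3)},\dots,\kappa^{(k+2)}$. Consequently,

$$\begin{aligned}
|\psi_k(x;\kappa)|&\le C\phi(x;\Sigma_\star),\\
|\psi_k(x;\kappa)-\psi_k(x;\tilde\kappa)|&\le C\phi(x;\Sigma_\star)\max_{2\le r\le k+2}|\kappa^{(r)}-\tilde\kappa^{(r)}|,
\end{aligned} \tag{12}$$

as long as the variances stay in a compact subinterval of $(0,\Sigma_\star)$ and the other cumulants involved stay bounded.

Finally, let $\mathcal E(M,\gamma)$ be the class of measurable $h:\mathbf R\to\mathbf R$ with $|h(x)|\le M(1+|x|)^\gamma$, and let

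$$\omega(h,s)=\int\sup_{|y|\le s}|h(x+y)-h(x)|\,\phi(x;\Sigma_\star)\,\mathrm dx.$$

**Theorem 3.** *Assume Conditions* B1 *and* B2*, and let $M,\gamma,K>0$ and $0<\delta<1$. The following assertions hold as $T\to\infty$, with remainders uniform in $h\in\mathcal E(M,\gamma)$.*

(1) *For some constant $c$,*

$$|\mathbf E[h(Y_T)]-\Psi_{T,k}[h]|\le c\,\omega(h,T^{-K})+o(T^{-(k+\delta)/2}).$$

(2) *We have $p_{T,1}(x)=\phi(x;\kappa_T^{(2)})\big(1+\frac16\kappa_T^{(3)}h_3(x;\kappa_T^{(2)})\big)$. If $[q]\in L^4(\mu)$, then*

$$p_{T,1}^*(x)=\phi(x;\Sigma)\left(1+\frac{\mu([[q]^2][q])}{2\sqrt T}\,h_3(x;\Sigma)\right)$$

*satisfies*

$$\sup_x e^{x^2/(2\Sigma_\star)}|p_{T,1}(x)-p_{T,1}^*(x)|=O(T^{-1}) \tag{13}$$

*and*

$$\left|\mathbf E[h(Y_T)]-\int hp_{T,1}^*\,\mathrm dx\right|\le c\,\omega(h,T^{-K})+o(T^{-(1+\delta)/2}).$$

**Remark 1.** This contains Theorem 4 of [12], which asserts (1) for some $\delta>0$ and (2) with remainders $o(T^{-1/2})$. The extra assumption made there for (2) includes polynomial growth of $[q]$, and so it implies $[q]\in L^4(\mu)$.

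**Proof of Theorem 3.** Let $T$ be large. Constants will not depend on $T$ or $h$, and a quantity is called *negligible* if it is $O(T^{-n})$ for every $n$. We replace $Y_T$ by a nearby variable $V$, expand the density of $V$, and then return to $Y_T$.

*The variable $V$.* Choose $\eta>0$ with $(k+\gamma+2)\eta<(1-\delta)/2$; in particular, $\eta<1/4$. With a standard normal variable $N$ independent of $X$, put

$$b=q\chi_{\{|q|\le T^\eta\}}-\mu(q\chi_{\{|q|\le T^\eta\}}),\qquad\tau=T^{-K-k-1},\qquad V=\frac1{\sqrt T}\int_0^Tb(X_t)\,\mathrm dt+\tau N.$$

By Condition B2, $\|q-b\|_p\le2\|q\chi_{\{|q|>T^\eta\}}\|_p$ is negligible for each finite $p\ge1$. Hence

$$\|V-Y_T\|_p\le\sqrt T\|q-b\|_p+\tau\|N\|_p\le C_p\tau. \tag{14}$$

Moreover, $\|b\|_\infty\le2T^\eta$, $\|b\|_4\le2\|q\|_4$ and $\mu(bg)\to\Sigma/2$, so both theorems of Section 3 apply.

Let $\tilde\kappa$ be the sequence of cumulants of $V$. By Theorem 1, on the disc $|z|<aT^{1/2-\eta}/8$ we have

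$$\mathbf E[e^{zV}]=e^{z^2A(z)},\qquad A(z)=\sum_{r\ge2}\frac{\tilde\kappa^{(r)}}{r!}z^{r-2},\qquad|A(z)|\le C.$$

Cauchy's estimate shows that each cumulant of $V$, and hence each moment, is bounded in $T$. By (14), the same is true of $Y_T$, and

$$\tilde\kappa^{(r)}-\kappa_T^{(r)}=O(\tau)\qquad\text{for each }r, \tag{15}$$

since cumulants are polynomials in moments. In particular, $A(0)\to\Sigma/2$ by (7). The Schwarz lemma gives $|A(z)-A(0)|\le C|z|T^{\eta-1/2}$. Thus, for a small constant $c_0>0$,

$$\operatorname{Re}A(z)\ge\Sigma/4\quad\text{for }|z|\le2R,\qquad\text{where }R=c_0T^{1/2-\eta}.$$

*The density of $V$.* For real $u$, the numbers $d_j(u;\tilde\kappa)$ are the Taylor coefficients of $z\mapsto e^{-u^2A(z)}$. Cauchy's estimate on $|z|=2R$ gives

$$|d_j(u;\tilde\kappa)|\le(2R)^{-j}e^{-\Sigma u^2/4}. \tag{16}$$

If $|u|\le R$, the Taylor series converges at $z=iu$ to $\mathbf E[e^{iuV}]$. Summing its tail, we find

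$$|\mathbf E[e^{iuV}]-\hat\psi_k(u;\tilde\kappa)|\le(|u|/R)^{k+1}e^{-\Sigma u^2/4}.$$

If $|u|>R$, then, because $1\le R\le\sqrt T$, Theorem 2 and (16) give

$$|\mathbf E[e^{iuV}]|\le2e^{-c_1R^2}e^{-\tau^2u^2/2},\qquad|\hat\psi_k(u;\tilde\kappa)|\le(k+1)|u|^ke^{-\Sigma u^2/4}.$$

Both bounds have negligible integrals over $\{|u|>R\}$. By Fourier inversion, the density $p_V$ of $V$ satisfies $\sup_x|p_V(x)-\psi_k(x;\tilde\kappa)|\le CR^{-k-1}$. In view of (12) and (15), the same bound holds for $\sup_x|p_V(x)-p_{T,k}(x)|$. It follows that

$$\int(1+|x|)^\gamma|p_V-p_{T,k}|\,\mathrm dx\le CT^{(\gamma+1)\eta}R^{-k-1}=o(T^{-(k+\delta)/2}). \tag{17}$$

Here we used the uniform bound on $\{|x|\le T^\eta\}$. The rest of the integral is negligible, by (12) and the boundedness of all moments of $V$.

*Return to $Y_T$.* The function $h^+(x)=\sup_{|y|<T^{-K}}h(x+y)$ is lower semicontinuous, and $|h^+(x)|\le M(2+|x|)^\gamma$. We have $h(Y_T)\le h^+(V)$ outside the event $\{|V-Y_T|\ge T^{-K}\}$. This event has negligible probability by (14) and Markov's inequality. By the Cauchy–Schwarz inequality, its contribution to the two expectations is negligible as well. Using (17) and then (12), we obtain

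$$\begin{aligned}
\mathbf E[h(Y_T)]&\le\int h^+p_{T,k}\,\mathrm dx+o(T^{-(k+\delta)/2})\\
&\le\Psi_{T,k}[h]+c\int(h^+(x)-h(x))\phi(x;\Sigma_\star)\,\mathrm dx+o(T^{-(k+\delta)/2}).
\end{aligned}$$

The last integral is at most $\omega(h,T^{-K})$. The same argument for $-h$ completes the proof of (1).

*The first correction.* By (11), $\hat\psi_1(u;\kappa)=e^{-\kappa^{(2)}u^2/2}(1+\frac16\kappa^{(3)}(iu)^3)$, and inversion gives the formula for $p_{T,1}$. The function $p_{T,1}^*$ is $\psi_1(\cdot\,;\kappa)$ with

$$\kappa^{(2)}=\Sigma,\qquad\kappa^{(3)}=3T^{-1/2}\mu([[q]^2][q]).$$

By (6) and (7), these values differ from $\kappa_T^{(2)}$ and $\kappa_T^{(3)}$ by $O(T^{-1})$, so (12) implies (13). The final inequality follows from (13) and assertion (1) with $k=1$. $\square$

**Example 1.** Let $F(y)=\chi_{\{y<x_0\}}$, so that $\vartheta_T^*$ is the empirical distribution function at $x_0$. The smoothness assumption of Theorem 4 in [12] excludes this case, but Condition B2 holds. For indicators $h$ of half-lines, $\omega(h,s)\le Cs$. Taking $K=k+1$, we obtain under Condition B1, for every $k$ and every $\delta\in(0,1)$,

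$$\sup_x\left|\mathbf P\{Y_T\le x\}-\int_{-\infty}^xp_{T,k}(y)\,\mathrm dy\right|=o(T^{-(k+\delta)/2}).$$
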